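\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\m}{\mathfrak m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Spec}{\operatorname{Spec}}
\newtheorem*{Dtheorem}{Deformation Theorem}
\newtheorem*{Etheorem}{Equisingularity Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\begin{document}
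\title[The Deformation Theorem for splice quotients]
{The Deformation Theorem for splice-quotient surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how splice quotients sit among all normal surface
singularities with a given rational homology sphere link. In any family
with constant resolution graph they form a closed analytic subset, and
this subset is a union of connected components of a level set of the
geometric genus of the universal abelian cover.

For integral homology sphere links this proves the prediction of Neumann
and Wahl that equisingular deformation preserves splice type. Every
deformation with constant link comes from varying the coefficients of
the splice equations.

We deduce that the equisingular stratum of a splice type singularity is
smooth, compute its codimension from the splice diagram, and show that a
constant link forces the Whitney conditions.
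\end{abstract}
\maketitle

Let $(X,o)$ be a normal complex surface singularity whose link $\Sigma$
is a rational homology sphere. The graph $\Gamma$ of its minimal good
resolution is a tree of rational curves, the group $D=H_1(\Sigma)$ is
finite, and $X=V/D$, where $V$ is the universal abelian cover. We leave
aside the cyclic quotient singularities, which are determined by their
graphs. Thus $\Gamma$ has a \emph{node}, that is, a vertex $v$ of valency
$\delta_v\ge3$.

When $\Gamma$ satisfies their semigroup and congruence conditions,
Neumann and Wahl \cite{nw1} write down \emph{splice equations} for a
complete intersection $V$ such that $V/D$ has graph $\Gamma$. The
singularities so obtained are the \emph{splice quotients}. If $D$ is
trivial they are said to be of \emph{splice type}. The End Curve Theorem
\cite{ect} recognizes them one at a time: $X$ is a splice quotient
exactly when each leaf of $\Gamma$ has an end curve function.

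A graph usually carries many other analytic types, and one wants to know
where the splice quotients lie among them. The last section of
\cite{ect} predicts that splice type survives equisingular deformation.
It also gives an example, due to Sell, in which the corresponding
statement for splice quotients fails. The difficulty is that an end
curve function may extend to the nearby singularities with smaller
orders of vanishing along the exceptional curves. The extension then
need not be an end curve function.

We show that one integer decides the matter. By a \emph{family with
graph $\Gamma$} we mean a smooth map $\cY\to T$ of complex spaces with
two-dimensional fibers $Y_s$, together with divisors, smooth and proper
over $T$, which in each fiber form a normal crossings configuration with
graph $\Gamma$. Contracting the configuration gives a singularity $X_s$,
with universal abelian cover $V_s$. We do not assume that the $X_s$ form
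a flat family. For a splice quotient the geometric genus $p_g(V)$ depends
only on $\Gamma$ \cite{ok2,nem}; call it $p(\Gamma)$.

\begin{Dtheorem}
Consider a family with graph $\Gamma$ over a connected reduced base $T$,
at least one member of which is a splice quotient. The set of $s$ for
which $X_s$ is a splice quotient is a closed analytic subset of $T$, and
it is a union of connected components of
$\{s: p_g(V_s)=p(\Gamma)\}$.

In particular, all the $X_s$ are splice quotients if and only if
$p_g(V_s)$ is constant. In that case the $V_s$ are given, locally on
$T$, by splice equations whose coefficients are holomorphic in $s$.
\end{Dtheorem}

When $D$ is trivial, the genus condition is automatic in a flat
deformation. Say that a flat deformation has \emph{constant link} if each
fiber has a singular point with oriented link $\Sigma$, or equivalently
\cite{neu} with graph $\Gamma$. Let $\ell_{vw}$ be the linking numbers of
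the splice diagram, and let $h_v$ be the sum of the coefficients of
$\tau^k$, $0\le k<\ell_{vv}$, in the series
$\prod_w(1-\tau^{\ell_{vw}})^{\delta_w-2}$.

\begin{Etheorem}
Let $X$ be of splice type, with integral homology sphere link $\Sigma$.
\begin{enumerate}
\item Every flat deformation of $X$ over $(\C,0)$ with constant link is
isomorphic to one obtained by varying the coefficients of its splice
equations. It satisfies the Whitney conditions along its singular locus.
\item Among Gorenstein singularities with link $\Sigma$, those of splice
type form exactly one class for the equivalence relation generated by
flat one-parameter deformation with constant link.
\item In the base of the semi-universal deformation of $X$, the set of
fibers having a singular point with link $\Sigma$ is a smooth germ of
codimension
$$\kappa(\Gamma)=\sum_v(\delta_v-2)h_v .$$
\end{enumerate}
\end{Etheorem}

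For arbitrary $D$ we also show that the splice quotients form a
submanifold, of explicit codimension, in a complete family of
resolutions (Theorem \ref{th:codim}). This gives a numerical test for
whether every singularity with a given graph is a splice quotient.

The closest earlier results concern deformations that are already given
by equations of a special form. Theorem 10.1 of \cite{nw1} shows that a
change of admissible monomials can be absorbed in terms of higher
weight. As Wahl notes in \cite{w5}, the evident equisingular
perturbations of splice type equations are therefore again of splice
type. Part (1) above says that there are no others. Wahl also observed
\cite{w4} that $p_g(V_s)$ can jump while $p_g(X_s)$ stays constant. The
Deformation Theorem says that this is the only way to leave the class of
splice quotients.

Smoothness of the equisingular stratum is known for plane curves
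\cite{w1} and for weighted homogeneous hypersurfaces \cite{var}, while
the $\mu$--constant stratum of a surface in $\C^3$ can be singular
\cite{lue}. Brian\c con and Speder \cite{bs} showed that topological
triviality does not in general imply the Whitney conditions. We do not
address whether every complete intersection with integral homology
sphere link is of splice type.

Our setting is Wahl's theory of equisingular deformations of a
resolution \cite{w3}. We use the fact that monomials generate the
sections of natural line bundles, which comes from work of Okuma, Braun
and N\'emethi \cite{ok3,braun,nem}. We reprove it, because we need a
refinement for subgraphs. Pairing cohomology classes with meromorphic
$2$--forms goes back to Laufer \cite{la1}, and is the basic tool in the
study of Abel maps by Nagy and N\'emethi \cite{nn}. Induction by removing
a node is modeled on \cite{ok2}.

\medskip
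Section \ref{sec:splice} fixes notation and Section \ref{sec:overview}
outlines the argument. Sections \ref{sec:mon}--\ref{sec:limits} supply its
parts, which are assembled in Section \ref{sec:proof}. Section
\ref{sec:log} contains two computations with vector fields. The
Equisingularity Theorem and other applications are in Section
\ref{sec:app}.

\section{Splice quotients and natural line bundles}\label{sec:splice}

\subsection{Cycles}
Let $Y\to X$ be the minimal good resolution, regarded as a germ along
$E=\sum E_v$, and let $K$ be its canonical bundle. By minimality,
$E_v^2\le-2$ unless $v$ is a node. The leaves are numbered
$i=1,\dots,t$. A \emph{branch} at $v$ is a component of $\Gamma-v$. A
\emph{leg} is a maximal string of non-nodes that contains a leaf. For a
connected subgraph $P$ we put $E_P=\sum_{v\in P}E_v$ and write $Y_P$ for
the germ of $Y$ along $E_P$.

Let $L$ be the lattice of integral cycles. The dual lattice $L'$ has
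basis $E_v^*$, where $E_v^*\cdot E_w$ is $-1$ for $w=v$ and $0$ otherwise.
We have $L'/L=D$, and the coefficient of $E_w$ in $E_v^*$ is
$\ell_{vw}/|D|>0$. Negative definiteness gives the following
\emph{maximum principle}. Suppose a rational cycle has coefficient $0$ at
$v$ and degree $\le0$ on every curve of a branch $B$ at $v$. Then its
coefficients on $B$ are all zero if these degrees are all zero, and are
all positive otherwise. In particular, if $l$ has degree $\le 0$ on every
curve, then
\begin{equation}\label{eq:max}
l\ge cE_v^*\quad\text{as soon as this inequality holds at the vertex }v.
\end{equation}

Take a string of curves with self-intersections $\le-2$ and determinant
$n$. Its \emph{bark} is the rational cycle supported on it that has
degree $-1$ on the first curve and degree $0$ on the other curves of the
string. The coefficients of the bark lie in $(0,1)$, and the last one is
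$1/n\le1/2$.

\subsection{Natural line bundles}
The exponential sequence shows that $\operatorname{Pic}(Y_P)$ is an
extension of a lattice by the vector space $H^1(\cO_{Y_P})$, so it has no
torsion. Hence $l\mapsto\cO(l)$ extends uniquely from $L$ to a
homomorphism $L'\to\operatorname{Pic}(Y)$. Its values are the
\emph{natural} line bundles, and we use the same word for their
restrictions to $Y_P$. Sections of $\cO(-l)$ are the eigenfunctions on the
universal abelian cover whose character is given by $l$ mod $L$ and whose
divisor is at least $l$; see \cite[\S2.2]{nem}. Let $Q\subset L'$ be the
set of cycles with coefficients in $[0,1)$. Then
\begin{equation}\label{eq:pg}
\cO_V=\bigoplus_{r\in Q}H^0(\cO(-r)),\qquad
p_g(V)=\sum_{r\in Q}h^1(\cO(-r)).
\end{equation}

We often use the vanishing theorem \cite{la1}: $H^1(Y_P,\cL)=0$ if
$\cL\otimes K^{-1}$ has degree $\ge0$ on every curve of $P$. Thus there
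are arbitrarily large cycles $W$ on $P$ with $H^1(Y_P,\cL(-W))=0$, and
they can be chosen knowing only the degrees of $\cL$. For $v\in P$ let
$\rho_v(\cL)$ be the rank of $H^0(Y_P,\cL)\to H^0(E_v,\cL)$. The long exact
sequence gives
\begin{equation}\label{eq:rho}
h^1(Y_P,\cL)-h^1(Y_P,\cL(-E_v))=\rho_v(\cL)-\chi(\cL|_{E_v}).
\end{equation}

\subsection{Splice equations}
Take a variable $x_i$ for each leaf, with the character of $E_i^*$. The
monomial $x^\alpha$ has \emph{$v$--weight} $\sum\alpha_i\ell_{vi}$. For a
node $v$ and a branch $e$ at $v$, an \emph{admissible monomial} $M_{ve}$
uses only the variables of that branch, has $v$--weight $\ell_{vv}$, and
has the character of $E_v^*$. The semigroup and congruence conditions say
that such monomials exist \cite[\S13]{nw1}. A system of splice equations
has, for each node $v$, $\delta_v-2$ equations
$$\sum_e a_{vje}M_{ve}+G_{vj}=0 .$$
The maximal minors of $(a_{vje})_{j,e}$ are non-zero, and $G_{vj}$ is a
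convergent series in monomials with the character of $E_v^*$ and
$v$--weight greater than $\ell_{vv}$. Varying the coefficients includes
varying those of $G_{vj}$.

By \cite[Theorem 7.2]{nw1}, these $t-2$ equations define an isolated
complete intersection $V$, which is the universal abelian cover of a
singularity $X=V/D$ with graph $\Gamma$. Moreover $x_i$ is a section of
$\cO(-E_i^*)$ whose divisor is an \emph{end curve} $H_i$, a smooth germ
transverse to $E_i$ at a smooth point of $E$. So
$\cO(H_i)\cong\cO(-E_i^*)$. The $M_{ve}$ are sections of $\cO(-E_v^*)$, and
any two at the same node restrict to a basis of the sections of this
bundle on $E_v$. Since $V$ is Gorenstein, a power of $K$ is natural, and
hence so is $K$.

The End Curve Theorem \cite{ect} says conversely that $X$ is a splice
quotient if each leaf has an end curve whose image in $X$ is the zero set
of a function. A section of $\cO(-E_i^*)$ that vanishes identically on no
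$E_w$ has an end curve as its divisor, and its $|D|$--th power is a
function. Therefore
\begin{equation}\label{eq:ecc}
X\text{ is a splice quotient}\iff
\rho_w(\cO(-E_i^*))>0\text{ for all }i\text{ and }w .
\end{equation}

We need two results of N\'emethi on splice quotients
\cite[\S\S3.1, 4.1]{nem}. First, $h^1(\cO(-l))$ depends only on $\Gamma$ and
$l\in L'$. Second, let $D$ be trivial and write
$\prod_w(1-\mathbf t^{E_w^*})^{\delta_w-2}=\sum c_{l'}\mathbf t^{l'}$. Then
$H^0(\cO(-l))$ has colength $\sum_{l'\not\ge l}c_{l'}$ in $\cO_X$. By
\eqref{eq:max} this gives
\begin{equation}\label{eq:hv}
h_v=\dim \cO_X/H^0(\cO(-E_v^*)).
\end{equation}

\subsection{Example}\label{sub:ex}
Take a string with weights $-3,-1,-13,-1,-3$ and attach a
$(-2)$--leaf to each $(-1)$--vertex. Here $D$ is trivial, and the splice
diagram has weights $2,3,7$ at both nodes. One system of splice
equations is
$$x_1^2+x_2^3+x_3x_4^2=0,\qquad x_3^2+x_4^3+x_1x_2^2=0 .$$
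N\'emethi and Okuma \cite{no} show that $p(\Gamma)=3$, and that this graph
also carries non-Gorenstein singularities with $p_g=3$. So the level set
in the Deformation Theorem can have components containing no splice
quotient.

\section{Overview of the proof}\label{sec:overview}

\subsection{}
On a splice quotient, sections of natural line bundles are spanned by
monomials. Section \ref{sec:mon} proves this near every connected subgraph,
with control of orders of vanishing along the curves that leave the
subgraph.

\subsection{}
Suppose $p_g(V_s)$ is constant. The obstruction to extending $x_i$ with
its orders of vanishing comes from a class $\eta_i\in H^1(\cO_Y)$. Since
$x_i$ does extend as a function, $\eta_i$ pairs to zero with the
$2$--forms that vanish on $H_i$. Take a smallest cycle $Z$ on which some
obstruction is non-zero. The obstruction is detected by a monomial form
$\varphi$ with polar cycle $Z$ and no pole on $E_i$. Minimality of the
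resolution forces $\varphi$ to vanish on an end curve $H_k$ on the same
side of $Z$ as $H_i$. Minimality of $Z$ forces $\eta_i$ and $\eta_k$ to be
proportional on $Z$. These two facts give a contradiction (Section
\ref{sec:lift}).

\subsection{}
For a limit of splice quotients we filter by the order of vanishing
along a node. By induction on subgraphs, each graded piece is no larger
in the limit than nearby. Semicontinuity gives the opposite inequality,
so no cohomology jumps, and \eqref{eq:ecc} applies (Section
\ref{sec:limits}).

\section{Monomial sections}\label{sec:mon}

In this section $X$ is a splice quotient. Put $N=E+\sum H_i$. If $v$ is
not a node, $E_v$ meets exactly two other components of $N$.

\begin{definition}
Let $P$ be a connected subgraph. An \emph{arrow} of $P$ is a component of
$N$ that meets $E_P$ but is not contained in it. A \emph{monomial divisor}
for a natural bundle $\cL$ on $Y_P$ is an effective divisor, supported on
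$E_P$ and the arrows, with the same degree as $\cL$ on every curve of $P$.
A section with such a divisor is a \emph{monomial section}.
\end{definition}

\begin{lemma}\label{le:real}
Every monomial divisor for $\cL$ on $Y_P$ is the divisor of a section of
$\cL$.
\end{lemma}
\begin{proof}
If $\Delta$ is the divisor, then $\cL(-\Delta)$ is natural and has degree
$0$ on $P$. So it is enough to show that $\cO(-E_w^*)$ is trivial on $Y_P$
for $w\notin P$. Choose a leaf $j$, possibly $w$ itself, whose path to $P$
passes through $w$. Choose positive multiples $a,b$ of $|D|$ such that
$aE_j^*-bE_w^*$ has coefficient $0$ at $w$. By the maximum principle this
cycle vanishes on the branch at $w$ containing $P$. Hence
$\cO(-bE_w^*)\cong\cO(aH_j)\cong\cO$ on $Y_P$. Now use that
$\operatorname{Pic}(Y_P)$ has no torsion.
\end{proof}

\begin{lemma}\label{le:f}
Let $C,C'$ be two components of $N-E_v$ meeting $E_v$. There is a
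meromorphic function $f=x_j^a/x_k^b$ on $Y$ whose order is zero along
$E_v$, positive along $C$ and negative along $C'$, and which is a unit
near every branch at $v$ containing neither $C$ nor $C'$. The map
$f|_{E_v}$ is unramified away from $C$ and $C'$.
\end{lemma}
\begin{proof}
Take $H_j$ in the direction of $C$ and $H_k$ in the direction of $C'$.
Take positive multiples $a,b$ of $|D|$ that make the order along $E_v$
zero. The other orders are given by the maximum principle. Thus
$f|_{E_v}$ has one zero and one pole, so it is a power of a coordinate on
$E_v\cong\mathbb P^1$.
\end{proof}

Fix $v\in P$. Let $P_e$ be the components of $P-v$, and let
$q_e=E_v\cap E_{P_e}$. Let $k_e(\cL)$ be the least order at $q_e$ of
$\sigma|_{E_v}$, for $\sigma\in H^0(Y_{P_e},\cL)$. It is finite, since these
sections generate $\cL$ away from $E_{P_e}$.

\begin{proposition}\label{pr:mon}
Let $\cL$ be natural, and let $v\in P$ be a node or a vertex meeting an
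arrow of $P$.
\begin{enumerate}
\item The image of $H^0(Y_P,\cL)\to H^0(E_v,\cL)$ is spanned by
restrictions of monomial sections. If $v$ is a node, the image is
$H^0\bigl(E_v,\cL(-\sum k_e(\cL)q_e)\bigr)$.
\item Let $C$ be an arrow meeting $E_v$ at $p$, and let
$\sigma\in H^0(Y_P,\cL)$. If $\sigma|_C$ has order at least $k$ at $p$, then
$$\sigma\in H^0(Y_P,\cL(-C))+H^0(Y_P,\cL(-kE_v)).$$
\item If this order is exactly $k$, there is a monomial divisor $\Delta$
for $\cL$, not containing $C$, with $\Delta\cdot C=k$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on the size of $P$, for all $\cL$ at once. Part (2)
follows by iteration from its case $k=1$. Part (3) follows from (1) and
(2). Indeed, (2) gives a section of $\cL(-kE_v)$ that is non-zero at $p$.
By (1) there is a monomial section with the same property, and we add
$kE_v$ to its divisor. It remains to prove (1), and (2) for $k=1$. Let $n$
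be the degree of $\cL$ on $E_v$.

Suppose first that $v$ is not a node, and let $C$ be an arrow meeting it.
If $P=\{v\}$ there is a second arrow $C'$. By Lemma \ref{le:real}, the
divisors $mC'+(n-m)C$ for $0\le m\le n$ give a basis of $H^0(E_v,\cL)$.
Otherwise $P-v$ has a single component $P_1$. Let a non-zero element of
the image have order $m$ at $q_1$, so that $m\le n$. Part (3) for $P_1$
and its arrow $E_v$ gives a divisor $\Delta_1$ with $\Delta_1\cdot E_v=m$.
Then $\Delta_1+(n-m)C$ is a monomial divisor on $Y_P$, and it cuts out
$mq_1+(n-m)p$ on $E_v$.

In both cases the image has a basis of monomial sections with distinct
orders at $p$, and those that vanish at $p$ vanish on $C$. This proves (1)
and (2).

Now let $v$ be a node. For each of the $\delta_v$ directions $e$ at $v$
we find a monomial divisor $A_e$, lying in that direction, with degree
$1$ on $E_v$ and $0$ on the rest of $P$. If the direction is an arrow,
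take the arrow itself. Otherwise take $f$ from Lemma \ref{le:f} for two
other directions. The function $f-f(q_e)$ on $Y_{P_e}$ restricts to a
local coordinate on $E_v$. So (3), applied to $P_e$ and the trivial
bundle, provides $A_e$.

Part (3) also gives monomial divisors $\Delta_e$ for $\cL$ on $Y_{P_e}$, not
containing $E_v$, with $\Delta_e\cdot E_v=k_e(\cL)$. Put
$n'=n-\sum k_e(\cL)$. The monomial divisors
$$\textstyle\sum_e\Delta_e+mA_1+(n'-m)A_2,\qquad 0\le m\le n',$$
give a basis of $H^0(E_v,\cL(-\sum k_e(\cL)q_e))$. The image lies in this
space by the definition of $k_e$, so (1) holds. An arrow $C$ meeting $E_v$
is disjoint from every $E_{P_e}$, so $k_e(\cL(-C))=k_e(\cL)$. Comparing (1)
for $\cL$ and for $\cL(-C)$ proves (2).
\end{proof}

For $P=\Gamma$, the monomial divisors for $\cO(-l)$ are the divisors of
the $x^\alpha$ for which $\sum\alpha_iE_i^*-l$ is an effective integral
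cycle. We call these $x^\alpha$ the \emph{monomials in} $\cO(-l)$.

\begin{corollary}\label{co:mon}
Let $\cL$ be natural and $W$ an effective cycle. Then $H^0(Y,\cL)$ is spanned
by the monomials in $\cL$ together with $H^0(Y,\cL(-W))$. The monomials
generate $H^0(Y,\cL)$ as an $\cO_X$--module.
\end{corollary}
\begin{proof}
Fix a node $v$ and apply Proposition \ref{pr:mon}(1) to $\cL(-kE_v)$ for
$k=0,1,\dots$. By \eqref{eq:max}, $H^0(\cL(-kE_v))\subset H^0(\cL(-W))$ for
large $k$. This proves the first claim. For large $W$ the theorem on
formal functions gives $H^0(\cL(-W))\subset\m_XH^0(\cL)$, so the second
follows by Nakayama's lemma.
\end{proof}

\section{Sections and equations in families}\label{sec:fam}

Let $\cY\to(T,0)$ be a family with graph $\Gamma$ over a germ, which may be
non-reduced. We regard $\cY$ as a germ along the exceptional set of $Y_0$,
and use the same symbols for cycles on $\cY$ and on its fibers. The
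universal abelian cover of $Y_0-E$ extends over the family. So do the
natural line bundles, with their products and inclusions.

\begin{lemma}\label{le:bc}
Fix a connected subgraph $P$ and a natural bundle $\cL$. The sets
$\{s:h^1(Y_{s,P},\cL)\ge n\}$ are analytic. There is a closed subspace
$T(\cL)\subset T$ with the following properties.
\begin{enumerate}
\item Its points are the $s$ with $h^1(Y_{s,P},\cL)=h^1(Y_{0,P},\cL)$.
\item A map of germs $T'\to T$ factors through $T(\cL)$ if and only if
every section of $\cL$ on $Y_{0,P}$ extends to the family over $T'$. In
that case the module of sections is flat over $T'$ and commutes with base
change.
\end{enumerate}
\end{lemma}
\begin{proof}
This is the usual base change argument; compare \cite{w3}. After
shrinking, the curves of $P$ can be contracted by a proper map over $T$
\cite{rie}. The first direct image of a line bundle is then finite over
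$T$, and it commutes with base change because the second vanishes.

Choose $W$ so that the vanishing theorem applies to $\cL(-W)$. Its $H^1$
vanishes on the fibers, hence on the family, and all its sections extend.
So we may replace the family by its divisor $W$, which is proper and flat
over $T$ with one-dimensional fibers. After any base change, the
cohomology of $\cL|_W$ is computed by one map $\psi$ of finite free
$\cO_T$--modules, which we may choose with $\psi(0)=0$. Let $T(\cL)$ be
defined by the entries of $\psi$.
\end{proof}

Unless a subgraph is mentioned, $T(\cL)$ refers to $P=\Gamma$.

\begin{proposition}\label{pr:eq}
Let $X_0$ be a splice quotient, given by splice equations $F$. Suppose
each $x_i$ extends to a section $\tilde x_i$ of $\cO(-E_i^*)$ on $\cY$. Then
$T(\cL)=T$ for every natural $\cL$. Moreover there are splice equations
$\tilde F$ with coefficients in $\cO_T$, reducing to $F$ at $0$, such that
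the $\tilde x_i$ give an isomorphism
$$\cO_T\{x_1,\dots,x_t\}/(\tilde F)\cong
\cA:=\bigoplus_{r\in Q}H^0(\cY,\cO(-r)).$$
\end{proposition}
\begin{proof}
Monomials extend, and so do the sections of $\cL(-W)$ when its $H^1$
vanishes. So the first claim follows from Corollary \ref{co:mon}. Hence
$\cA$ is a flat deformation of $\cO_{V_0}$, and the $\tilde x_i$ generate it
as an analytic $\cO_T$--algebra.

Let $v$ be a node. Restricting to $E_v$ shows that every section of
$\cO(-E_v^*)$ on $\cY$ is an $\cO_T$--combination of the $M_{ve}(\tilde x)$ plus
a section of $\cO(-E_v^*-E_v)$. By Corollary \ref{co:mon} and Nakayama's
lemma, the latter is a series in monomials in $\tilde x$ with the correct
character and $v$--weight greater than $\ell_{vv}$.

If $F_{vj}$ is an equation at $v$, then $F_{vj}(\tilde x)$ vanishes on
$Y_0$, so it lies in $\m_TH^0(\cY,\cO(-E_v^*))$. Subtracting an expression
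for it of the kind just described, with coefficients in $\m_T$, gives a
relation $\tilde F_{vj}$ of splice form. By flatness, these lifts of the
equations generate all relations.
\end{proof}

\section{Lifting end curve functions}\label{sec:lift}

Again $X$ is a splice quotient. The next lemma uses the minimality of the
resolution.

\begin{lemma}\label{le:form}
Let $\varphi$ be a meromorphic $2$--form on $Y$ with divisor supported on
$N$. Suppose its poles are exactly the curves of a non-empty connected
subgraph $P$. Then every component $B$ of $\Gamma-P$ contains a leaf $k$ of
$\Gamma$ such that $\varphi$ vanishes along $H_k$.
\end{lemma}
\begin{proof}
Suppose not. One edge joins $B$ to $P$; let $w\in P$ be its endpoint. Near
$E_B$ the divisor of $\varphi$ is $G-zE_w$, with $z\ge1$ and $G\ge0$
supported on $B$. Put $A=G+E_B$. For $v\in B$ we have
$$A\cdot E_v=(K+E_B+zE_w)\cdot E_v\ge(K+E)\cdot E_v=\delta_v-2 .$$
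For each leaf of $\Gamma$ in $B$, take the part of its leg that lies in
$B$, with the leaf as first curve. Let $\beta$ be the sum of the barks of
these strings.

All coefficients of $A-\beta$ on $B$ are positive, and its degree is $\ge0$
on each non-node of $B$. At a node $v\in B$ one branch contains $P$, so at
most $\delta_v-1$ of the strings are adjacent to $v$. Thus
$$(A-\beta)\cdot E_v\ge\delta_v-2-\tfrac12(\delta_v-1)\ge0 .$$
Hence $(A-\beta)^2\ge0$, contradicting negative definiteness.
\end{proof}

\begin{theorem}\label{th:lift}
Let $Y_R$ be a family with graph $\Gamma$ over a local Artin algebra $R$,
with special fiber $Y$. Suppose that for each $r\in Q$ all sections of
$\cO(-r)$ extend to $Y_R$. Then each $x_i$ extends to a section of
$\cO(-E_i^*)$ on $Y_R$.
\end{theorem}
\begin{proof}
We use the following fact, which is immediate by induction on the length
of the base. If some sections of a flat sheaf over an Artin algebra
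restrict to a spanning set of the sections on the special fiber, then they
span all sections over that algebra.

Choose $0\ne\epsilon\in\m_R$ with $\epsilon\m_R=0$, and put
$R'=R/(\epsilon)$. By induction, $x_i$ extends to a section $x_i'$ of
$\cO(-E_i^*)$ on $Y_{R'}$. For natural $\cL$, the sequence
$0\to\cL\to\cL_R\to\cL_{R'}\to0$ has a connecting map
$$\partial\colon H^0(Y_{R'},\cL)\to H^1(Y,\cL).$$
These maps are $R$--linear, commute with the inclusions between natural
bundles, and obey the Leibniz rule. Put $\xi_i=\partial x_i'$. We must
show that every $\xi_i$ is zero. Multiplication by $x_i$ maps $H^1(\cO)$
onto $H^1(\cO(H_i))$, since $H_i$ is a Stein germ. So we may write
$\xi_i=x_i\eta_i$ with $\eta_i\in H^1(\cO)$.

For $\eta\in H^1(\cO)$ and $\varphi\in H^0(K(Z))$, let
$\langle\eta,\varphi\rangle$ be the Serre duality pairing on the effective
cycle $Z$. It is unchanged if $Z$ is enlarged, and it is zero if $\varphi$
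is holomorphic. We claim that
\begin{equation}\label{eq:hyp}
\langle\eta_k,\varphi\rangle=0\quad\text{for }\varphi\in H^0(K(Z-H_k)).
\end{equation}
Write $E_k^*=r+W$ with $r\in Q$ and $W$ an effective integral cycle. By
hypothesis and the fact above, $\partial$ vanishes on sections of
$\cO(-r)\cong\cO(H_k+W)$. So $\eta_k$ maps to zero in $H^1(\cO(H_k+W))$.
Serre duality on $Z+W$ pairs this image with the sections of $K(Z-H_k)$,
and \eqref{eq:hyp} follows.

Suppose some $\xi_i$ is non-zero. It is then non-zero on some effective
cycle. Let $Z=\sum z_vE_v$ be minimal among the cycles on which at least
one of $\xi_1,\dots,\xi_t$ is non-zero, and fix $i$ with $\xi_i|_Z\ne0$.

\smallskip\noindent
\emph{Step 1: a monomial form detects $\xi_i$.}
By duality, some section of $K(Z-H_i)|_Z$ pairs non-trivially with
$\xi_i$. Since $H^1(K)=0$, its image in $H^0(K(Z)|_Z)$ lifts to
$\varphi\in H^0(K(Z))$. Then $\langle\eta_i,\varphi\rangle\ne0$, and the
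section $\varphi|_{H_i}$ vanishes to order at least $z_i$. By Proposition
\ref{pr:mon}(2) and \eqref{eq:hyp}, we may assume that
$\varphi\in H^0(K(Z-z_iE_i))$. By Corollary \ref{co:mon}, we may further
assume that $\varphi$ is a monomial in this bundle.

Let $Z'\le Z-z_iE_i$ be the polar cycle of $\varphi$. Then
$\eta_i|_{Z'}\ne0$. As $H_i$ misses $Z'$, also $\xi_i|_{Z'}\ne0$. By
minimality, $Z'=Z$ and the support $P$ of $Z$ is connected. Moreover
$i\notin P$.

\smallskip\noindent
\emph{Step 2: a second leaf.}
Let $B$ be the component of $\Gamma-P$ containing $i$. By Lemma
\ref{le:form}, $\varphi$ vanishes along $H_k$ for some leaf $k\in B$. So
$\langle\eta_k,\varphi\rangle=0$ by \eqref{eq:hyp}.

\smallskip\noindent
\emph{Step 3: $\eta_i$ and $\eta_k$ are proportional on $Z$.}
Let $u$ be the vertex of $B$ adjacent to $P$. Choose positive multiples
$a,b$ of $|D|$ such that $aE_i^*$ and $bE_k^*$ agree at $u$. By the maximum
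principle they agree on $\Gamma-B$ too. Let $l$ be their coefficientwise
minimum, and put $\cL=\cO(-l)$. Then $g=x_i^a$ and $h=x_k^b$ are sections of
$\cL$ without zeros on $E_P$.

Put $g'=(x_i')^a$ and $h'=(x_k')^b$. Since $E_P$ is reduced and connected,
$g'/h'$ restricts on $E_P$ over $R'$ to a constant $c'\in R'$, with residue
$c\ne0$. Thus $g'-c'h'$ is a section of $\cL(-E_P)$. By Corollary
\ref{co:mon} it is an $R'$--combination of monomials $(x')^\alpha$ in
$\cL(-E_P)$, plus a section of a subsheaf $\cL(-E_P-W)$ with vanishing $H^1$.
The map $\partial$ kills the last term. Also
$$\partial (x')^\alpha=\sum_{j:\,\alpha_j>0}\alpha_j\,(x^\alpha/x_j)\,\xi_j
\ \in H^1(\cL(-E_P))$$
vanishes on $Z-E_P$, because every $\xi_j$ does. Using the inclusion
$\cL(-E_P)|_{Z-E_P}\to\cL|_Z$ we obtain
$$a\,g\,\eta_i-c\,b\,h\,\eta_k=\partial(g'-c'h')=0\quad\text{in }H^1(\cL|_Z).$$
In the same group $(g-ch)\eta_i=0$. Indeed, $g-ch$ is a section of
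$\cL(-E_P)$, and $\eta_i$ vanishes on $Z-E_P$, where $\xi_i$ vanishes and
$x_i$ is invertible. Replacing $g$ by $ch$ and dividing by it gives
$a\eta_i=b\eta_k$ on $Z$.

Pairing this equation with $\varphi$ contradicts Steps 1 and 2.
\end{proof}

\section{Limits of splice quotients}\label{sec:limits}

The result of this section needs no assumption on geometric genera.

\begin{theorem}\label{th:limit}
Consider a family with graph $\Gamma$ over a disk, in which $X_s$ is a
splice quotient for all $s\ne0$. Then $X_0$ is a splice quotient.
\end{theorem}
\begin{proof}
We show that $h^1(Y_{s,P},\cL)$ is constant near $s=0$, for every connected
$P$ and every natural $\cL$. For $P=\Gamma$ this proves the theorem, by
\eqref{eq:rho} and \eqref{eq:ecc}.

If $P$ contains no node of $\Gamma$, then $Y_{s,P}$ is the minimal
resolution of a cyclic quotient singularity that does not depend on $s$.
Line bundles on it are determined by their degrees, so the claim holds.
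Otherwise fix a node $v\in P$, and assume the claim for the components
$P_e$ of $P-v$.

Let $\cM$ be natural. By induction and Lemma \ref{le:bc}, every section of
$\cM$ on $Y_{0,P_e}$ extends to the nearby fibers. The order at $q_e$ of
its restriction to $E_v$ can only drop there. So $k_e(\cM)$ is at least as
large for $s=0$ as for small $s\ne0$. On every fiber the image of
$H^0(Y_{s,P},\cM)$ on $E_v$ is contained in
$H^0(E_v,\cM(-\sum k_e(\cM)q_e))$. For $s\ne0$ it is the whole space, by
Proposition \ref{pr:mon}(1). Hence
\begin{equation}\label{eq:ineq}
\rho_v(\cM)_{0}\le\rho_v(\cM)_{s}\quad\text{for small }s .
\end{equation}

Next choose a positive integral cycle $G$ on $P$ with negative degree on
$E_v$ and degree zero on the other curves of $P$. Choose an effective cycle
$W$ on $P-v$ such that $\cL(-W)\otimes K^{-1}$ has degrees $\ge0$ on $P-v$.
For large $m$ the vanishing theorem applies to $\cL(-W-mG)$, both on $P$
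and on each $P_e$. Write $W+mG=kE_v+\sum Z_e$, with $Z_e$ supported on
$P_e$. Then
\begin{align*}
H^1(Y_{s,P},\cL(-kE_v))&=\bigoplus_eH^1(Z_e,\cL(-kE_v))\\
&=\bigoplus_eH^1(Y_{s,P_e},\cL(-kE_v)),
\end{align*}
and by induction this has constant dimension.

Now sum \eqref{eq:rho} over $\cM=\cL(-jE_v)$ for $0\le j<k$, and use
\eqref{eq:ineq}. This gives $h^1(Y_{0,P},\cL)\le h^1(Y_{s,P},\cL)$ for small
$s$. Semicontinuity gives the reverse inequality.
\end{proof}

\section{Proof of the Deformation Theorem}\label{sec:proof}

Let $X_0$ be a splice quotient in the family. In the germ $(T,0)$ consider
the closed subspaces
$$T^{\rm sp}=\bigcap_iT(\cO(-E_i^*)),\qquad
T^{\rm g}=\bigcap_{r\in Q}T(\cO(-r)).$$
By Proposition \ref{pr:eq}, a map to $T$ factors through $T^{\rm sp}$
exactly when all the $x_i$ extend over it as sections of $\cO(-E_i^*)$.
The same proposition gives $T^{\rm sp}\subset T(\cL)$ for every natural
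$\cL$. By Theorem \ref{th:lift}, every Artinian subspace of $T^{\rm g}$ at
$0$ lies in $T^{\rm sp}$. Krull's intersection theorem now yields
\begin{equation}\label{eq:main}
T^{\rm sp}=T^{\rm g}\quad\text{as complex spaces.}
\end{equation}

By \eqref{eq:pg} and semicontinuity of each summand, the points of
$T^{\rm g}$ are the $s$ near $0$ with $p_g(V_s)=p(\Gamma)$. They include all
nearby splice quotients. Conversely, by \eqref{eq:rho}, the finitely many
ranks in \eqref{eq:ecc} are constant on $T^{\rm sp}$ near $0$. So its points
are splice quotients. Thus, near each of its points, the set of splice
quotients is analytic and coincides with the level set.

It remains to see that this set is closed. It is locally constructible, by
\eqref{eq:rho}, \eqref{eq:ecc} and Lemma \ref{le:bc}. A point of its closure
is therefore the center of a holomorphic disk whose other points lie in the
set, and Theorem \ref{th:limit} applies. The statement about equations is
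Proposition \ref{pr:eq}.\qed

\section{Computations with vector fields}\label{sec:log}

Let $X$ be a splice quotient with equations $F$, and let $S$ be the bundle
of vector fields on $Y$ tangent to $E$. These lift to the cover, so they
act on every natural bundle. Put
$$\cT=\bigoplus_i\cO(-E_i^*),\qquad
\cN=\bigoplus_{v\text{ a node}}\cO(-E_v^*)^{\oplus(\delta_v-2)}.$$
By \eqref{eq:max}, each monomial in an equation at $v$ is a section of
$\cO(-E_v^*)$. So the Jacobian matrix defines a map $dF\colon\cT\to\cN$.

\begin{proposition}\label{pr:seq}
With first map $\theta\mapsto(\theta x_i)_i$, the sequence
$$0\to S\to\cT\xrightarrow{\,dF\,}\cN\to0$$
is exact.
\end{proposition}
\begin{proof}
Off $E$ this is the normal sequence of $V-\{0\}\subset\C^t$, divided by
$D$. We check that the first map is injective on the fibers over $E$.

At a point of $E_v$ on no $H_i$, this means that the $d\log x_j$ generate
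$\Omega^1(\log E)$. Each has non-zero residue along $E_v$. The form
$d\log f$ from Lemma \ref{le:f} has residue zero along $E_v$. It is
non-zero on $E_v$ away from $C$ and $C'$, and has non-zero residue along
each of them. So a suitable $f$ supplies a second generator. At
$H_i\cap E_i$, let $y$ be an equation of $H_i$. On the fiber there, the
$i$--th component of the map is a non-zero multiple of $dy$, and any other
component has non-zero residue.

Thus $\cT/S$ is a vector bundle of rank $t-2$. Since $\det S$ has degree
$2-\delta_v$ on $E_v$, the bundles $\det(\cT/S)$ and $\det\cN$ have the same
degrees. The determinant of $\cT/S\to\cN$ therefore vanishes on a
numerically trivial cycle, which must be zero.
\end{proof}

The next lemma belongs with Wahl's vanishing theorems \cite{w2}. We give a
direct proof in the case we need.

\begin{lemma}\label{le:van}
If $D$ is trivial, then $H^1_E(S)=0$. Consequently $dF$ induces an
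injection $\cO_X^t/H^0(\cT)\to\cO_X^{t-2}/H^0(\cN)$.
\end{lemma}
\begin{proof}
The two quotients lie in $H^1_E(\cT)$ and $H^1_E(\cN)$, so the second claim
follows from the first. For the rational double point $E_8$ the vanishing
is in \cite{w2}, and we exclude that case. We have
$H^1_E(S)=\varinjlim H^0(S(Z)|_Z)$. By induction on $Z$, it suffices to
find for each $Z>0$ a cycle $0<C\le Z$ with $H^0(S(Z)|_C)=0$.

On $E_v$ there is an exact sequence
$0\to\cO\to S|_{E_v}\to\cO(2-\delta_v)\to0$, whose subbundle is spanned by
the Euler field normal to $E_v$. So a single curve will serve as $C$,
unless $Z$ has degree $\ge-1$ on all leaves and $\ge0$ on all other curves.
Assume this. Call a leg \emph{bad} if $Z$ has degree $-1$ on its leaf and
$0$ on its other curves.

Let $\beta$ be the rational cycle supported on the legs that has the same
degrees there as $Z$. On each leg it is at most the bark, so $Z\ne\beta$.
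Its coefficient next to the node is $1/n_e$ on a bad leg of determinant
$n_e$, and is $\le0$ on any other leg. Since $(Z-\beta)^2<0$, some node $v$
in the support of $Z$ has $(Z-\beta)\cdot E_v<0$. If there are $b$ bad legs
at $v$, then
$$m:=Z\cdot E_v<\sum_{e\text{ bad at }v}1/n_e\le b/2 .$$
It follows that $m<\delta_v-2$. The only other possibility is
$\delta_v=b=3$ with $\sum1/n_e>1$, and this is $E_8$.

Let $C$ consist of $E_v$ and its bad legs. Both $\beta$ and $Z-\beta$ are
positive on these legs, so $C\le Z$. Let $\sigma\in H^0(S(Z)|_C)$. On $E_v$
it lies in the Euler subbundle $\cO(m)$. On the bad leg with leaf $i$, view
$\sigma$ as a section of $\cT(Z)$. Its $j$--th component vanishes for
$j\ne i$, by degrees, and its $i$--th component lies in a trivial bundle.
All components of the Euler field of $E_v$ are non-zero. So $\sigma$
vanishes where the leg meets $E_v$, and hence on the whole leg. Now
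$\sigma|_{E_v}$ has $b>m$ zeros, so $\sigma=0$.
\end{proof}

\section{Corollaries and applications of the Deformation Theorem}
\label{sec:app}

\subsection{The codimension of the splice quotients}
For a graph satisfying the semigroup and congruence conditions, put
$$c(\Gamma)=h^1(\cT)-h^1(\cN)=\sum_v(2-\delta_v)\,h^1(\cO(-E_v^*)),$$
computed on any splice quotient. N\'emethi's formula \cite[\S4.1]{nem}
evaluates it from $\Gamma$. Since $H^2(S)=0$, Proposition \ref{pr:seq} shows
that $c(\Gamma)$ is the rank of $H^1(S)\to H^1(\cT)$.

\begin{theorem}\label{th:codim}
Consider a family with graph $\Gamma$ over a manifold $T$, with $X_0$ a
splice quotient. Suppose the Kodaira--Spencer map at $0$ is onto $H^1(S)$.
Then near $0$ the splice quotients form a submanifold of codimension
$c(\Gamma)$.
\end{theorem}
\begin{proof}
Let $R\to R'=R/(\epsilon)$ be as in Section \ref{sec:lift}. Take a map
$\Spec R'\to T^{\rm sp}$ and extend it to $\Spec R\to T$. The $x_i$ extend
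to sections $x_i'$ over $R'$, with obstruction
$\xi=(\partial x_i')\in H^1(\cT)$. By Proposition \ref{pr:eq} the $x'_i$
satisfy splice equations over $R'$. Applying $\partial$ to these equations
gives $dF(\xi)=0$ in $H^1(\cN)$, so $\xi$ comes from $H^1(S)$.

Changing the extension by $\epsilon$ times a tangent vector changes the
gluing of $Y_R$ by its Kodaira--Spencer class. Up to sign, this changes
$\xi$ by the image of that class in $H^1(\cT)$. So we can arrange $\xi=0$,
and then $\Spec R$ maps to $T^{\rm sp}$. Hence $T^{\rm sp}$ is smooth. Taking
$R'=\C$ shows that its tangent space has codimension $c(\Gamma)$.
\end{proof}

\begin{corollary}
Every singularity with graph $\Gamma$ is a splice quotient if and only if
$\Gamma$ satisfies the semigroup and congruence conditions and
$c(\Gamma)=0$.
\end{corollary}
\begin{proof}
By Laufer \cite{la2,la3}, each resolution lies in a family over a manifold
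with Kodaira--Spencer map onto $H^1(S)$, and any two with the same graph are
joined by a finite chain of families. The first fact and Theorem
\ref{th:codim} give necessity. If $c(\Gamma)=0$, the obstruction $\xi$ in
the last proof vanishes in every family. The splice quotients are then open
as well as closed in every family, and the second fact gives sufficiency.
\end{proof}

The rational and minimally elliptic graphs treated by Okuma \cite{ok1} are
instances of this case.

\subsection{Proof of the Equisingularity Theorem}
Now $D$ is trivial. We use Laufer's theorem \cite{la4} that a flat
deformation of a normal Gorenstein surface singularity with constant link
has a weak simultaneous resolution. After blowing up and down along
sections, such a deformation over a disk is the contraction of a family
with graph $\Gamma$. All functions on the special fiber extend to the total
space. Hence $T^{\rm g}=T$, and $p_g$ is locally constant.

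\smallskip
(1) By \eqref{eq:main} and Proposition \ref{pr:eq}, the deformation is given
by splice equations in extensions $\tilde x_i$ of the $x_i$. The
$\tilde x_i$ generate the ideal of the singular locus. On $\cY$ their
divisors are supported on one relative normal crossings divisor, so locally
they are units times monomials in the fiber coordinates. The
scheme-theoretic preimage of the singular locus is therefore locally a
product over $T$. This is a strong simultaneous resolution, and it implies
the Whitney conditions \cite{tei}.

\smallskip
(2) By the Deformation Theorem, splice type is open and closed in any
family of the stated kind. Conversely, two splice type singularities with
link $\Sigma$ can be written with the same admissible monomials
\cite[Theorem 10.1]{nw1}. Join their systems of equations by a complex
line, and remove the finitely many points where a maximal minor vanishes.
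This gives a connected flat family with constant link.

\smallskip
(3) Let $\cJ$ be the space of polynomial maps $\C^t\to\C^{t-2}$ of degree at
most $k$, and let $\cJ_0$ consist of those vanishing at $0$. The group $\cK$
of $k$--jets of contact equivalences acts on $\cJ_0$. Take $k$ so large that
$X$ is given by splice equations $F\in\cJ_0$ and all maps in $\cJ_0$ near $F$
are $k$--determined. We also require that all monomials of degree greater
than $k$ have $v$--weight greater than $\ell_{vv}$, for every node $v$.

Let $\cB\subset\cJ_0$ be the set of splice systems with the same admissible
monomials as $F$. It is open in a linear subspace. Let $\Omega\subset\cJ_0$
be the set of maps that define at $0$ a normal surface singularity with
graph $\Gamma$. It is constructible, by generic simultaneous resolution.
Near $(1,F)$ the action map $\Psi\colon\cK\times\cB\to\cJ_0$ takes values in
$\Omega$.

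By Corollary \ref{co:mon}, the cokernel of $d\Psi$ at $(1,F)$ is
$$\m_X^{\oplus(t-2)}\big/\bigl(dF(\m_X^{\oplus t})+H^0(\cN)\bigr).$$
By Lemma \ref{le:van} and \eqref{eq:hv}, its dimension is
$$\sum_v(\delta_v-2)(h_v-1)=\kappa(\Gamma)+2 .$$
The same computation holds at the nearby points of $\cB$. By equivariance
$\Psi$ has constant rank near $(1,F)$, so its image germ $\Omega_0$ is
smooth.

A holomorphic arc $F_s$ in $\Omega$ with $F_0=F$ defines a deformation with
constant link. By (1),
$$F_s(x)=U(x,s)\,\tilde F(\tilde x(x,s),s),$$
where $\tilde F$ is a family of splice equations reducing to $F$, and
$\tilde x(x,0)=x$, $\tilde x(0,s)=0$. By flatness we may take the matrix
$U(x,0)$ to be the identity. Passing to $k$--jets shows that the arc lies in
$\Omega_0$. By curve selection, $(\Omega,F)=\Omega_0$. Thus $\Omega$ is
smooth at $F$, of codimension $\kappa(\Gamma)+t$ in $\cJ$.

Finally, let $F_u$, $u\in M$, be a semi-universal deformation. By versality,
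the map $\C^t\times M\to\cJ$ that sends $(x,u)$ to the $k$--jet of $F_u$ at
$x$ is transverse to $\cK\cdot F$, and hence to $\Omega$. So the preimage
$\Omega'$ of $\Omega$ is smooth, of dimension $\dim M-\kappa(\Gamma)$. The set
in (3) is the projection of $\Omega'$ to $M$.

A tangent vector killed by this projection is a constant vector $a\in\C^t$
with $dF(a)\in dF(\m_X^{\oplus t})+H^0(\cN)$. Lemma \ref{le:van} gives
$a\in\m_X^{\oplus t}+H^0(\cT)=\m_X^{\oplus t}$, so $a=0$. The projection
therefore embeds the germ $\Omega'$ in $M$.\qed

\begin{remark}
The preprint \cite{oai} proves that $\mu$--constant one-parameter families
of isolated singularities in $\C^3$ are topologically trivial. With that
result, ``constant link'' may be replaced by ``constant Milnor number'' in
(1) and (3) when $X$ is a hypersurface. Nothing above depends on it.
\end{remark}

\begin{example}
For $x^2+y^3+z^7$, the number $h_v$ is $21$ at the node and $6,3,1$ at the
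leaves. So $\kappa=11$, as expected for a unimodal singularity with
$\mu=12$.

For the graph of \ref{sub:ex}, $h_v$ is $16$ at each node, $4$ at each
$(-2)$--leaf and $2$ at each $(-3)$--leaf. The equisingular stratum thus has
codimension $2(16-4-2)=20$. At these vertices $\chi(\cO_{E_v^*})$ is $14$, $2$
and $0$ respectively. So
$h^1(\cO(-E_v^*))=3+\chi(\cO_{E_v^*})-h_v=1$ in each case, and
$c(\Gamma)=2$.
\end{example}

\begin{example}
In Sell's family $z^2=x^4+y^9+sxy^7$, both the graph and $p_g(X_s)$ are
constant. The cover $V_0$ is the Brieskorn singularity with exponents
$(2,9,9)$, which has geometric genus $6$. The family is not a deformation of
splice quotients \cite[\S10]{ect}. By the Deformation Theorem, this is
equivalent to the inequality $p_g(V_s)<6$ for small $s\ne0$.
\end{example}

\begin{thebibliography}{99}
\bibitem{braun} G. Braun, Geometry of splice-quotient singularities,
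arXiv:0812.4403.
\bibitem{bs} J. Brian\c con and J.-P. Speder, La trivialit\'e topologique
n'implique pas les conditions de Whitney, C. R. Acad. Sci. Paris 280
(1975), 365--367.
\bibitem{la1} H. Laufer, On rational singularities, Amer. J. Math. 94
(1972), 597--608.
\bibitem{la2} H. Laufer, Taut two-dimensional singularities, Math. Ann. 205
(1973), 131--164.
\bibitem{la3} H. Laufer, Ambient deformations for exceptional sets in
two-manifolds, Invent. Math. 55 (1979), 1--36.
\bibitem{la4} H. Laufer, Weak simultaneous resolution for deformations of
Gorenstein surface singularities, Proc. Sympos. Pure Math. 40, Part 2
(1983), 1--29.
\bibitem{lue} I. Luengo, The $\mu$--constant stratum is not smooth, Invent.
Math. 90 (1987), 139--152.
\bibitem{nn} J. Nagy and A. N\'emethi, The Abel map for surface
singularities I, Math. Ann. 375 (2019), 1427--1487.
\bibitem{nem} A. N\'emethi, The cohomology of line bundles of
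splice-quotient singularities, Adv. Math. 229 (2012), 2503--2524. Section
numbers refer to arXiv:0810.4129.
\bibitem{no} A. N\'emethi and T. Okuma, Analytic singularities supported by
a specific integral homology sphere link, arXiv:1711.03384.
\bibitem{neu} W. Neumann, A calculus for plumbing applied to the topology of
complex surface singularities and degenerating complex curves, Trans. Amer.
Math. Soc. 268 (1981), 299--344.
\bibitem{nw1} W. Neumann and J. Wahl, Complete intersection singularities of
splice type as universal abelian covers, Geom. Topol. 9 (2005), 699--755.
\bibitem{ect} W. Neumann and J. Wahl, The End Curve Theorem for normal
complex surface singularities, J. Eur. Math. Soc. 12 (2010), 471--503.
\bibitem{ok1} T. Okuma, Universal abelian covers of certain surface
singularities, Math. Ann. 334 (2006), 753--773.
\bibitem{ok2} T. Okuma, The geometric genus of splice-quotient
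singularities, Trans. Amer. Math. Soc. 360 (2008), 6643--6659.
\bibitem{ok3} T. Okuma, Another proof of the end curve theorem for normal
surface singularities, J. Math. Soc. Japan 62 (2010), 1--11.
\bibitem{oai} OpenAI, Topological triviality of $\mu$--constant families of
surface singularities, preprint (2026), github.com/openai/math.
\bibitem{rie} O. Riemenschneider, Familien komplexer R\"aume mit streng
pseudokonvexer spezieller Faser, Comment. Math. Helv. 51 (1976), 547--565.
\bibitem{tei} B. Teissier, R\'esolution simultan\'ee II, in S\'eminaire sur
les singularit\'es des surfaces, Lecture Notes in Math. 777, Springer, 1980.
\bibitem{var} A. Varchenko, A lower bound for the codimension of the stratum
$\mu=\mathrm{const}$ in terms of the mixed Hodge structure, Moscow Univ.
Math. Bull. 37 (1982), 30--33.
\bibitem{w1} J. Wahl, Equisingular deformations of plane algebroid curves,
Trans. Amer. Math. Soc. 193 (1974), 143--170.
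\bibitem{w2} J. Wahl, Vanishing theorems for resolutions of surface
singularities, Invent. Math. 31 (1975), 17--41.
\bibitem{w3} J. Wahl, Equisingular deformations of normal surface
singularities I, Ann. of Math. 104 (1976), 325--356.
\bibitem{w4} J. Wahl, Topology, geometry, and equations of normal surface
singularities, arXiv:math/0509085.
\bibitem{w5} J. Wahl, Splice diagrams and splice-quotient surface
singularities, arXiv:2202.00587.
\end{thebibliography}
\end{document}
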